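# Efficient truthful approximation schemes for scheduling on related machines

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which of the standard load objectives on uniformly related machines admit a deterministic monotone *efficient* polynomial time approximation scheme (EPTAS). For the makespan, for the $\ell_p$ norm of the loads (with $p$ in the input), and for sums of well-behaved convex functions of the loads, we give truthful $(1+\varepsilon)$-approximation mechanisms. They compute the schedule and the payments for an input $I$ in time
$$2^{O(\varepsilon^{-1}\log^6(1/\varepsilon))}+|I|^{O(1)}.$$
In earlier truthful schemes the degree of the polynomial grows with $1/\varepsilon$. For the makespan, the power of $1/\varepsilon$ in our exponent is optimal under the Exponential Time Hypothesis (ETH).

Maximizing the minimum load behaves differently. We prove that it has no EPTAS, monotone or not, unless FPT = W[1], and that it requires time $|I|^{\Omega(1/\varepsilon)}$ under the ETH. The known monotone scheme for this objective is therefore optimal up to a factor $O(\log(1/\varepsilon))$ in the exponent.

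## 1 Introduction

How much computation does truthfulness cost? Scheduling on related machines has been a standard test of this question since the work of Archer and Tardos [2]. Truthful mechanisms are known to reach every ratio $1+\varepsilon$ in polynomial time, but they are far slower than the best algorithms that ignore incentives. We show that this difference is not inherent.

An instance consists of a set $J$ of $n$ jobs with sizes $p_j>0$, and $m$ machines with speeds $s_i>0$. A schedule is a partition $S_1,\ldots,S_m$ of $J$. Machine $i$ has *work* $W_i=\sum_{j\in S_i}p_j$ and *load* $L_i=W_i/s_i$. We study three goals:

- minimizing the $\ell_p$ norm of the loads for $1\le p\le\infty$, where $p=\infty$ gives the *makespan*;
- minimizing $\sum_i f(L_i)$ for a fixed well-behaved function $f$;
- maximizing the *cover* $\min_i L_i$.

A function $f$ is *well-behaved* if it is non-negative, convex and strictly increasing, and for some integer constant $\kappa$ we have $f(\rho x)\le\rho^\kappa f(x)$ for all $\rho\ge1$. This is the iterated form of the growth condition in [10]. As there, an oracle evaluates $f$ exactly. We take its answers to be rationals of polynomial length.

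In the strategic setting the job sizes are public. Each machine belongs to an agent, who privately knows its cost $1/s_i$ per unit of work and submits a bid for it. An algorithm is *monotone* if a machine never loses work by claiming a higher speed. Exactly the monotone algorithms can be completed by payments that make truthful bidding a dominant strategy [2].

A PTAS finds a $(1+\varepsilon)$-approximation in polynomial time for each fixed $\varepsilon>0$. It is an EPTAS if its running time is $g(1/\varepsilon)\cdot|I|^{O(1)}$, where $g$ is computable, $|I|$ is the input length, and the exponent does not depend on $\varepsilon$.

Dhangwatnotai, Dobzinski, Dughmi and Roughgarden [7] designed randomized PTAS's that are truthful in expectation. Christodoulou and Kovács [6] found a deterministic monotone PTAS for the makespan. The work closest to ours is that of Epstein, Levin and van Stee [10], who gave deterministic monotone PTAS's for all three goals. Their dynamic program has $n^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ states per machine, because it identifies the exact set of jobs assigned so far. Exactness matters, since an arbitrarily small loss of work violates monotonicity. The known efficient schemes instead treat jobs of similar size as interchangeable.

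We give a deterministic monotone EPTAS for every minimization objective of [10] (Theorems 14 and 15). We also show that the remaining objective, the cover, has no EPTAS unless FPT = W[1] (Theorem 17). To our knowledge, no monotone EPTAS was known for any of these objectives when $m$ is part of the input, and the existence of an EPTAS for the cover was unresolved even without incentives.

**Other related work.** Without monotonicity, Jansen [12] gave an EPTAS for the makespan. Jansen, Klein and Verschae [14] reduced the dependence on $\varepsilon$ to $2^{O(\varepsilon^{-1}\log^4(1/\varepsilon))}$, and the current record is $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ [13]. Our exponent exceeds this record by a polylogarithmic factor, which we do not remove. Chen, Jansen and Zhang [5] showed that the ETH excludes time $2^{O((1/\varepsilon)^{1-\xi})}+|I|^{O(1)}$ for every $\xi>0$, already on identical machines. Epstein and Levin [9] gave a non-monotone EPTAS for each fixed $\ell_p$ norm. Azar and Epstein [3] gave a PTAS for the cover.

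**Proof overview.** As in [7, 10], we select the best member of a collection that does not depend on the speeds, with a fixed tie-breaking rule. We do not compute exact works during this selection. Instead we fix a sparse set of thresholds, and we make sure to know with certainty between which two thresholds each true work lies.

A rounded description of a set of jobs may straddle a threshold. We resolve this by cutting all of its size classes at one common quantile. All but one of the sets with this description can then be built entirely from jobs below the cuts, or entirely from jobs above them.

This leads to a mixed integer program. As in [12], only the large sets are counted integrally, and leftover jobs go to one large set. The program may then give a machine a mixture of different works. Such a machine receives a set of jobs reserved in advance. The relevant thresholds are *defined* as the sizes of the reserved sets, so this rounding never reverses a comparison.

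The lower bound for the cover uses the fact that a heavily loaded machine cannot repair the deficit of a slow one. This lets us pass $\Theta(1/\varepsilon)$ exact counters along an arbitrarily long sequence of job scales.

## 2 Preliminaries

We assume $m\ge2$. After scaling sizes and speeds by a common factor, the sizes are integers $1\le p_1\le\cdots\le p_n$. Write $W(S)$ for the total size of $S\subseteq J$, and let $P=W(J)$. Let $\varepsilon\le1/32$ be a power of two. It suffices to obtain the ratio $1+O(\varepsilon)$. Put
$$\delta=\varepsilon/2^{10}=2^{-r},\qquad N=8r^2/\delta,\qquad Q=2^{7r^2},\qquad \eta=\delta^2/Q,\qquad g_k=\delta2^k .$$

We use a rounding of the kind used in [4]. If $p_j\in(2^a,2^{a+1}]$, its *rounded size* $\hat p_j$ is $p_j$ rounded up to a multiple of $\delta2^a$. Thus $p_j\le\hat p_j\le(1+\delta)p_j$, and $p_j\le 2^k$ holds if and only if $\hat p_j\le2^k$. Total rounded size is denoted by $\hat W$.

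**Fact 1** (Lenstra [16], Kannan [15]) *A mixed integer linear program with $d$ integer variables and encoding length $L$ can be solved deterministically in time $d^{O(d)}L^{O(1)}$.*

If the feasible region is bounded, the same bound holds for finding the lexicographically smallest optimal solution. We minimize and fix the variables one at a time, starting with the integer ones.

**Thresholds.** Let $\tau_h=(1+\varepsilon)^h$. We process the integers $h$ with $\eta\le\tau_h\le16P$ in increasing order. In step $h$ we find, among the jobs not yet taken, a set $R_h$ with $W(R_h)\le\tau_{h+1}$ such that $W(R_h)\ge W(S)$ for every set $S$ of these jobs with $W(S)\le\tau_h$. The knapsack dynamic program does this in polynomial time. Its capacity is $\tau_h$, its profits are the sizes, and its weights are the sizes rounded down to multiples of $\varepsilon\tau_h/n$.

If $W(R_h)>\tau_{h-1}$, the jobs of $R_h$ are taken and $W(R_h)$ becomes a *candidate*. Otherwise the step *fails*: we reset $R_h=\emptyset$, and $\tau_h$ becomes a candidate provided that $\tau_h\ge\eta p_n$.

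Scan the candidates downwards. Keep the largest, and keep each later one that is at most $1/(1+\varepsilon)$ times the last one kept. Together with $0$, this gives *thresholds*
$$0=t_0<t_1<\cdots<t_K,\qquad t_{l+1}\ge(1+\varepsilon)t_l .$$
The *label* of a number $w$ is the least $l$ with $w\le t_l$. The label of a job set $S$ is the label of its true size $W(S)$.

A *magnitude* is a power of two $\Lambda\in[p_n,4P]$. Given $\Lambda$, the sets $R_h$ with $\tau_h\le\eta\Lambda$ are *reserved*, and $J_\Lambda$ denotes the set of all other jobs. A threshold is *soft* if it is $0$ or the size of a reserved set. Otherwise it is *hard*. The thresholds themselves do not depend on $\Lambda$.

**Lemma 2** *For every magnitude $\Lambda$ the following hold.*

1. *If $w\in[\eta p_n,8P]$, or $w=W(S)$ for some $S\subseteq J_\Lambda$, then $[w,(1+\varepsilon)^4w]$ contains a threshold.*
2. *The reserved jobs have total rounded size at most $\delta\Lambda$, and all soft thresholds are below $2\eta\Lambda$.*
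3. *Only $O(r^2/\varepsilon)$ hard thresholds are at most $4\Lambda$.*

**Proof.** Every candidate has a threshold at most a factor $1+\varepsilon$ above it. For part 1 it thus suffices to find a candidate in $[w,(1+\varepsilon)^3w]$. If $w\in[\eta p_n,8P]$, take the least $h$ with $\tau_{h-1}\ge w$. Step $h$ yields a candidate in $(\tau_{h-1},\tau_{h+1}]$. If $0<w=W(S)<\eta p_n$, take $h$ with $\tau_{h-1}<w\le\tau_h$. All sets taken before step $h$ are reserved, so $S$ is still available, and $w\le W(R_h)\le\tau_{h+1}$.

Part 2 follows from $W(R_h)\le\tau_{h+1}$. The geometric sum bounds the total rounded size by $2\eta\Lambda/\varepsilon\le\delta\Lambda$.

For part 3, a hard threshold from a successful step exceeds $\eta\Lambda/2$. Suppose that step $h$ fails and $\tau_h\ge2p_n/\varepsilon$. The available jobs then have total size at most $\tau_{h-1}$, since otherwise adding them one at a time would reach $(\tau_{h-1},\tau_h]$. Hence $P\le\tau_{h-1}+\sum_{h'<h}\tau_{h'+1}\le2\tau_h/\varepsilon$, which gives $\tau_h\ge\varepsilon\Lambda/8$. So the thresholds to be counted lie in $[\eta p_n,2p_n/\varepsilon]\cup[\eta\Lambda/2,4\Lambda]$. ∎

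For the objective $\sum_i f(L_i)$ we use the same thresholds and reserved sets, but we *declare every threshold hard*, including $t_0$. Part 3 of the lemma is used only for norms.

## 3 The existence of near-optimal plans

Nothing in this section depends on the speeds. Fix a magnitude $\Lambda$. A *class* $c$ consists of all $n_c\ge1$ jobs of $J_\Lambda$ with a given rounded size, called the size of the class. Its jobs have *ranks* $1,\ldots,n_c$ in non-decreasing order of true size. A *scale* is an integer $k$ with $1\le2^k\le\Lambda$. It is *low* if $2^k\le\eta\Lambda$, and *high* otherwise.

**Definition 3** *A* configuration *$C$ consists of a scale $k$ and a multiset of* items. *An item is either a* slot *for a class of size in $(g_k,2^k]$, having the size of that class, or a* sand unit *of size $g_k$. The total size $\hat W(C)$ must lie in $[2^{k-2},2^{k+1}]$. If $C$ contains sand, then $\hat W(C)$ must be at distance more than $3g_k$ from every threshold.*

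In one scale there are at most $r/\delta+1$ kinds of items, and their sizes are multiples of $\delta^22^k$. A configuration has at most $2/\delta$ items. Its *support* is the number of kinds it uses, and it is *simple* if its support is at most $2r+1$. Each scale has at most $2^{3r(2r+1)}\le Q/10$ simple configurations.

The next lemma adapts the thin solutions of [14] and the support argument of [8]. We also need its bound on the total support, so we prove it in Appendix A.

**Lemma 4** *Every finite family $(C_i)$ of configurations of scale $k$ can be replaced by a family $(C'_i)$ of configurations of scale $k$ that has the same items in total, satisfies $|\hat W(C'_i)-\hat W(C_i)|<g_k$ for all $i$, and has the following properties. Every configuration that occurs more than once is simple. At most $N$ distinct configurations occur, and their supports sum to at most $3rN$.*

A set $S\subseteq J_\Lambda$ *fills* $C$ if it consists of one job of the right class for every slot and, only if $C$ contains sand, further jobs whose total rounded size differs from that of the sand by less than $g_k$.

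**Patterns.** A *pattern* is a simple configuration together with an interval of permitted ranks for each slot. We choose the intervals so that all permitted fillings have the same label, which we call the label of the pattern.

If $C$ contains sand, every filling has size within $3g_k$ of $\hat W(C)$, so it has the label of $\hat W(C)$. In this case we put $u_C=1$.

If $C$ contains no sand, all fillings have sizes in $[\hat W(C)/(1+\delta),\hat W(C)]$. This interval contains at most one threshold. For $u\in(0,1]$, let $w_C(u)$ be the sum, over the slots of $C$, of the true size of the job of rank $\lceil un_c\rceil$ in the class $c$ of the slot. This is a non-decreasing, left-continuous step function with values in the same interval. Let $u_C$ be the largest $u$ at which $w_C(u)$ has the same label as the minimum of $w_C$.

In both cases, the pattern $C^-$ permits the ranks at most $\lceil u_Cn_c\rceil$. If $u_C<1$, there is also a pattern $C^+$, which permits the ranks above $\lfloor u_Cn_c\rfloor$. Without sand, a filling of $C^-$ has size between $\min w_C$ and $w_C(u_C)$. A filling of $C^+$ has size between $\lim_{u\downarrow u_C}w_C(u)$ and $w_C(1)$. So the labels are well defined.

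The *cut points* of class $c$ are $0$ and the numbers $\lfloor u_Cn_c\rfloor$ and $\lceil u_Cn_c\rceil$, over all simple $C$ with a slot for $c$. A class has slots in at most $r$ consecutive scales, so it has at most $rQ$ cut points.

In the schedules below, one set, the *sink*, collects all jobs that are not used elsewhere.

**Definition 5** *A* template *consists of the following data.*

1. *A magnitude $\Lambda$ and a list of distinct configurations of high scales. Each scale has at most $N$ of them, with total support at most $3rN$.*
2. *A mode,* open *or* closed. *In a closed template all listed items are slots of size above $\delta\Lambda$, and a number of* sink slots *is specified for each class of size above $\delta\Lambda$.*
3. *For each class with $e\ge1$ listed slots and sink slots in total, a* run *of ranks $a+1,\ldots,a+e$ such that $[a,a+e]$ contains a cut point. The jobs of the run occupy these slots in a fixed order.*
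4. *A sink label $\lambda$ with $\Lambda/4\le t_\lambda\le4\Lambda$. In a closed template, $\lambda$ must be the label of the set formed by the jobs in the sink slots and all jobs of $J$ of size at most $\delta\Lambda$.*

Each listed configuration thus has one *special copy*, whose slots hold known jobs. Its label is known as well. Without sand it is the label of these jobs, and with sand it is the label of $\hat W(C)$.

There are $O(\log 2n)$ magnitudes and $O(r^2)$ high scales. The list for one scale is described by at most $3rN$ triples (configuration, kind, multiplicity) of $O(r)$ bits each. Only $O(r^2/\delta)$ classes can have runs. Runs have length $\delta^{-O(1)}$, so the run and the sink slots of a class are described by $O(r^2)$ bits. Hence there are $2^{O(r^6/\delta)}\log 2n$ templates, and they can be enumerated.

The patterns *available* in a template are those of its listed simple configurations. In an open template, every pattern of a low scale $k$ whose label $l$ satisfies $t_l\le2^{k+1}$ is available too. Every pattern has $t_l\ge2^{k-3}$. So at most five low scales, and at most $Q$ available low patterns, share a label.

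**Definition 6** *A* plan *consists of a template and a number $y_\phi\ge0$ of copies of each available pattern $\phi$, where $y_\phi$ is an integer if the scale is high. Its copies are these pattern copies and the special copies. It must satisfy (P1)–(P4) below.*

**(P1)** For every class and every interval of its ranks, the number of slots of pattern copies whose permitted ranks all lie in the interval is at most the number of ranks in the interval outside the run. In a closed template, equality holds for the full interval of every class of size above $\delta\Lambda$.

**(P2)** For every scale $k$, the items of size at most $g_k$ in all copies have total size at most $\hat W(\{j\in J_\Lambda:p_j\le g_k\})$.

**(P3)** Let $U$ be $\hat W(J)$ minus the total size of all copies. If the template is open, then $t_{\lambda-1}+7\delta\Lambda\le U\le t_\lambda-7\delta\Lambda$.

For $l\ge1$, let $H_l$ be the number of copies of high scales with label $l$, plus one if $l=\lambda$. Let $Y_l$ be the sum of $y_\phi$ over the low patterns with label $l$. Put $X_{K+1}=0$ and
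$$x_l=H_l+\max\{0,Y_l-Q\},\qquad 
X_l=\begin{cases}\lceil X_{l+1}+x_l\rceil&\text{if }t_{l-1}\text{ is hard,}\\ X_{l+1}+x_l&\text{otherwise.}\end{cases}\tag{1}$$

**(P4)** $X_1\le m$.

The number $X_l$ is a possibly fractional count of the machines with label at least $l$.

**Lemma 7** *If an integral vector $y$ satisfies (P1) and (P2), then all copies can be filled in polynomial time by disjoint sets that respect the permitted ranks and the runs. The total rounded size of these sets is within $\delta\Lambda$ of the total size of the copies. This holds whether or not the patterns used are available.*

**Proof.** The permitted ranks form intervals, so (P1) implies Hall's condition. A matching therefore fills the slots.

Sort the remaining jobs of $J_\Lambda$ by non-decreasing size, and sort the copies with sand by non-decreasing scale. Let $\sigma_b$ be the total size of the sand in the first $b$ copies. Give these $b$ copies, together, the longest prefix of jobs with rounded size at most $\sigma_b$. If copy $b$ has scale $k$, then by (P2) the remaining jobs of size at most $g_k$ have total rounded size at least $\sigma_b$. So the prefix falls short of $\sigma_b$ by less than $g_k\le\delta\Lambda$. Taking differences of consecutive prefixes shows that every copy is filled. ∎

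Fix numbers $0=\alpha_0<\alpha_1<\cdots<\alpha_K$, which will depend on the objective. For a plan and a *position* $i\in\{1,\ldots,m\}$, define
$$\theta_{il}=\min\{1,\max\{0,X_l-i+1\}\},\qquad v_i=\sum_{l\ge1}\theta_{il}(\alpha_l-\alpha_{l-1}).$$
We call $v_i$ the *value* of position $i$. A work $w$ *agrees* with a value $v$ if, for some $l$, either $v=\alpha_l$ and $w$ has label $l$, or $\alpha_l\le v<\alpha_{l+1}$ and $w=t_l$.

**Observation 8** *If $w$ agrees with $v$, $w'$ agrees with $v'$, and $v<v'$, then $w\le w'$.*

**Proof.** Let $l$ be the largest index with $\alpha_l\le v$. Then $w\le t_l$, and $v'>\alpha_l$ implies $w'\ge t_l$. ∎

**Lemma 9** *From a plan one can compute, in polynomial time, a partition of $J$ into $m$ sets with sizes $w_1\ge\cdots\ge w_m$ such that $w_i$ agrees with $v_i$ for every $i$.*

**Proof.** Call position $i$ *mixed* if some $X_l$ lies in $(i-1,i)$, and *pure* otherwise.

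Let $i$ be mixed. The indices $l$ with $X_l\in(i-1,i)$ form an interval $a<l\le b$, and $\alpha_a<v_i<\alpha_b$. So the index $l$ with $\alpha_l\le v_i<\alpha_{l+1}$ satisfies $X_{l+1}\in(i-1,i)$. By (1), $t_l$ is soft, and no other position has this index. Give position $i$ the reserved set of size $t_l$, or the empty set if $l=0$.

A pure position has value $\alpha_l$ for some $l$. If $l=0$, it gets the empty set. For $l\ge1$, the number of such positions is
$$m_l=\max\{0,\lfloor X_l\rfloor-\lceil X_{l+1}\rceil\},\qquad\text{and}\qquad x_l-2\le m_l\le\lceil x_l\rceil .$$
Round $y$ down and apply Lemma 7. Counting the sink under label $\lambda$, this gives between $\lceil x_l\rceil$ and $x_l+Q$ sets with label $l$. Keep $m_l$ of them and discard the others. The sink receives every job that is in no other assigned set.

We must show that the sink is kept and really has label $\lambda$. By Lemma 2 there is a threshold $t_{l^*}\in[2\eta\Lambda,4\eta\Lambda]$. It and all larger thresholds are hard, and available low patterns have labels at most $l^*$. So for $l>l^*$ we have $m_l=x_l=H_l$, and nothing is discarded. In particular this applies to $l=\lambda$.

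In a closed template all copies have labels above $l^*$, so nothing is discarded and no position is mixed. By the equality in (P1), the sink is exactly the set described in Definition 5.

In an open template, consider a label $l\le l^*$. Rounding $y$ down loses at most $Q$ copies with this label. At most $Q+2$ sets are discarded, and at most one reserved set is used. Each of these has rounded size at most $2t_l$. Their total is at most
$$2(2Q+3)\sum_{l\le l^*}t_l\le80Q\eta\Lambda/\varepsilon\le\delta\Lambda .$$
With Lemma 7, the rounded size of the sink is within $2\delta\Lambda$ of $U$. By (P3) it is at most $4\Lambda$, so the true size is within $6\delta\Lambda$ of $U$. By (P3) again, the label is $\lambda$.

Finally, assign the kept sets of each label to their positions in non-increasing order of size. The values $v_i$ are non-increasing. If $v_i=v_{i+1}$, then $\theta_{il}=\theta_{i+1,l}$ for all $l$, so both positions are pure with the same label. In all other cases Observation 8 gives $w_i\ge w_{i+1}$. ∎

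**Theorem 10** *For every schedule with works $W_1,\ldots,W_m$ there are a plan and labels $l_1,\ldots,l_m$ such that $t_{l_i}\le(1+\varepsilon)^5W_i$ for all $i$, and*
$$X_l\le|\{i:l_i\ge l\}|\qquad\text{for all }l\ge1.\tag{2}$$

**Proof.** Say that $S_1$ has the largest rounded size, and choose the magnitude with $\Lambda/2<\hat W(S_1)\le\Lambda$. The set $S_1$ will become the sink. Let $\omega=\delta^2\Lambda/2^{\lceil\log_2n\rceil}$.

*Step 1: the sink.* Move all reserved jobs, and all jobs of size at most $\omega/\delta$, to $S_1$. This adds rounded size at most $2\delta\Lambda$. Then move further jobs of size at most $\delta\Lambda$ to $S_1$, one at a time. Stop when $\hat W(S_1)$ is more than $30\delta\Lambda$ away from every threshold, or when no such job is left.

Thresholds above $\Lambda/4$ are at least $256\delta\Lambda$ apart, so this adds at most $61\delta\Lambda$. Hence $\hat W(S_1)\le(1+\varepsilon)W_1$ at the end. The template is closed if no job of size at most $\delta\Lambda$ remains outside $S_1$, and open otherwise.

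*Step 2: configurations.* Each other non-empty set $S_i$ gets the scale $k$ with $2^{k-1}<\hat W(S_i)\le2^k$. We process the sets of one scale in turn, maintaining a carry that starts at zero.

The jobs of $S_i$ larger than $g_k$ become slots. The rounded size of its other jobs is added to the carry, and as many sand units as possible are taken out of the carry. Then, while there is sand and the total size is within $3g_k$ of a threshold, we return one unit to the carry. Thresholds above $2^{k-2}$ are at least $256g_k$ apart, so at most seven units are returned. After each set the carry is therefore below $8g_k$, and we obtain a configuration of size within $8g_k$ of $\hat W(S_i)$.

Drop the final carry and apply Lemma 4. Machine $i$ now holds a configuration of size at most $\hat W(S_i)+9g_k$. The dropped carries total less than $16\delta\Lambda$.

If we regard the jobs themselves as items, (P2) holds initially. It is preserved when items are deleted or rearranged. It is also preserved when items of size at most $g_k$ are replaced by sand units of size $g_k$ with no larger total. So (P2) holds from now on.

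*Step 3: patterns.* Suppose that $C$ occurs $\mu\ge1$ times. Set one copy aside. It becomes the special copy if the scale is high, and it is dropped if the scale is low. The dropped copies total at most $4N\eta\Lambda\le\delta\Lambda$. If $C$ is simple, divide the other $\mu-1$ copies as follows:
$$y_{C^-}=\lceil u_C\mu\rceil-1\le u_C\mu,\qquad y_{C^+}=\mu-\lceil u_C\mu\rceil\le(1-u_C)\mu .\tag{3}$$
In the closed case, the sink slots correspond to the jobs of $S_1$ larger than $\delta\Lambda$.

Fix a class $c$. The total number of its slots, including those set aside and the sink slots, is at most $n_c$. Give the ranks $1,2,\ldots$ to the slots of the patterns $C^-$, in increasing order of $u_C$. By (3), the patterns $D^-$ with $u_D\le u_C$ have at most $u_Cn_c$ slots for $c$. So each slot gets a permitted rank. Likewise, give the ranks $n_c,n_c-1,\ldots$ to the slots of the patterns $C^+$, in decreasing order of $u_C$. The patterns $D^+$ with $u_D\ge u_C$ have at most $(1-u_C)n_c$ slots for $c$, so these ranks are permitted too.

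The unused ranks form an interval with room for the run, say $a+1,\ldots,a+e$. If $[a,a+e]$ contains no cut point, then $a\ge1$, and ranks $a$ and $a+e$ are permitted for the same slots. Exchanging their roles moves the run down by one. We repeat this until the run is as in Definition 5. This proves (P1). Equality holds in the closed case, where there is no sand and no low scale occurs.

*Step 4: labels.* In the open case, let $\lambda$ be the label of $\hat W(S_1)$. We have $0\le U-\hat W(S_1)\le17\delta\Lambda$, so (P3) holds with $6\delta\Lambda$ to spare. In the closed case, $\lambda$ is the label of a set with rounded size $\hat W(S_1)$. In both cases Lemma 2 gives $\Lambda/4\le t_\lambda\le(1+\varepsilon)^4\hat W(S_1)\le4\Lambda$. Put $l_1=\lambda$.

For $i>1$, let $l_i$ be the label of the copy held by machine $i$, or $0$ if it holds none. By Lemma 7, this copy is filled by a subset of $J_\Lambda$ of size at most $\hat W(S_i)+10g_k\le(1+\varepsilon)\min\{W_i,2^k\}$. Lemma 2 gives $t_{l_i}\le(1+\varepsilon)^5W_i$ and $t_{l_i}\le2^{k+1}$. In particular, all patterns used are available.

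Finally, $x_l\le|\{i:l_i=l\}|$. The right-hand side of (2) is an integer, so (2) follows from (1) by downward induction. It implies (P4). ∎

## 4 Computing the best plan

Round the speeds down to powers of $1+\varepsilon$. Put the machines in positions with $s_1\ge\cdots\ge s_m$, breaking ties by their original indices. From now on speeds are rounded speeds. The *cost* of a plan is $\sum_iG(v_i,s_i)$, where $G$ is defined as follows.

- For a well-behaved function, $\alpha_l=t_l$ and $G(v,s)=f(v/s)-f(0)$.
- For a norm, first replace $p$ by $\min\{p,\lceil\log_2m\rceil/\varepsilon\}$. This changes the norm by a factor of at most $1+\varepsilon$. By a fixed procedure, compute rational upper approximations $\alpha_l$ of $t_l^p$ and $\beta(s)$ of $s^{-p}$, each within a factor $1+\varepsilon/2$. Then $\alpha_l$ is strictly increasing in $l$, and $\beta$ is strictly decreasing on rounded speeds. Put $G(v,s)=v\beta(s)$.

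In both cases, for rounded speeds $s<s'$,
$$G(v,s)-G(v,s')\ \text{ is strictly increasing in }v.\tag{4}$$
For norms this is immediate. For $f$ and $v<v'$, the interval $[v/s,v'/s]$ is longer than $[v/s',v'/s']$. By convexity, the average slope of $f$ on the first interval is at least its average slope on the second, which is positive.

Let $\Delta_{il}=G(\alpha_l,s_i)-G(\alpha_{l-1},s_i)$. These numbers are positive, and by (4) they are non-decreasing in $i$. The cost of a plan equals $\sum_{i,l}\theta_{il}\Delta_{il}$. For norms this holds by linearity, and for $f$ it holds because all $X_l$ are integers. Hence (2) implies
$$\sum_iG(v_i,s_i)\le\sum_l\sum_{i:\,l_i\ge l}\Delta_{il}=\sum_iG(\alpha_{l_i},s_i).\tag{5}$$

**The program.** For a fixed template we use the variables $y_\phi$, $X_l$ and $\theta_{il}\in[0,1]$. We minimize $\sum_{i,l}\theta_{il}\Delta_{il}$ subject to (P1)–(P4) and
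$$\sum_i\theta_{il}=X_l,\qquad X_l\ge X_{l+1}+H_l,\qquad X_l\ge X_{l+1}+H_l+Y_l-Q .$$
We fix $X_l=0$ when $t_l>4\Lambda$, since no such label occurs. The integer variables are the $y_\phi$ of high scales and the remaining $X_l$ with $t_{l-1}$ hard.

For fixed $X$, it is optimal to choose $\theta$ as in Section 3, and the resulting cost is strictly increasing in each $X_l$. For fixed $y$, formula (1) gives the componentwise least feasible $X$. Thus the optimal pairs $(y,X)$ are exactly the cheapest plans of the template.

**Norms.** By Lemma 2, the program has $O(r^2N)$ integer variables. Its length is $2^{O(r^2)}|I|^{O(1)}$. Order the plans by template, and then lexicographically by $(y,X)$ with the integer variables first. This order does not depend on the speeds. By Fact 1, we find the first plan of minimum cost in time $2^{O(r^6/\delta)}|I|^{O(1)}$.

**Well-behaved functions.** Now every $X_l$ is an integer variable, so we split the program into small pieces and join them by dynamic programming. A decomposition of this kind, with empty intervals of works between the pieces, appears in [9]. We keep the separating intervals but restrict them to few possibilities, which keeps the pieces short.

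Given $\Lambda$, divide the scales from the bottom into consecutive bands $F_0,E_1,F_1,\ldots,E_B,F_B$. Each band except the last has $r$ scales. We take $B$ as large as possible such that $F_B$ contains at least $r$ low scales, and $B=0$ if this is impossible. Then $F_B$ has $O(r^2)$ scales. Let $\gamma=\varepsilon(\delta^2/4)^\kappa$, and let $V$ be the set of numbers $a2^b\le m$ with integers $1\le a\le2/\gamma$ and $b\ge0$.

A plan is *layered* if it has the following two properties, where $\omega$ is as in the proof of Theorem 10.

1. In each scale of each band $E_b$, at most $N$ configurations are used, and each of them satisfies (3) for some $\mu\in V$.
2. For each $b$, the total size of the copies in the bands before $E_b$ is a multiple of $\omega$.

This definition does not involve the speeds.

**Lemma 11** *For all speeds and every schedule with works $W_i$, there are a layered plan and labels $l_i$ that satisfy (2) and*
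$$\sum_if(t_{l_i}/s_i)\le\big((1+\varepsilon)^{5\kappa}+\varepsilon\big)\sum_if(W_i/s_i).$$

**Proof.** We follow the proof of Theorem 10, but perform Step 2 first for the scales in the bands $E_b$. Suppose that a configuration of such a scale $k$ occurs $\mu\ge1$ times. Choose $\mu'\in V$ with $(1-\gamma)\mu\le\mu'\le\mu$. Take the copies away from the $\mu-\mu'$ fastest machines that hold this configuration.

Let $T$ be the total size taken away in $E_b$, and let $k'=r+\max E_b$. This is a low scale in $F_b$, and all items taken away have size at most $g_{k'}$. Replace them by $\lfloor T/2^{k'}\rfloor$ sets, each consisting of $1/\delta$ sand units of size $g_{k'}$. There are no more such sets than copies taken away, so we can give them to distinct machines that lost a copy in $E_b$. These sets take part in Step 2 for scale $k'$, with their units treated as small jobs.

Now complete the construction as before. Condition (P2) is preserved. The dropped remainders total at most $2\eta\Lambda\le\delta\Lambda$, so (P3) still holds. After Step 1 all item sizes are multiples of $\omega$, so the plan is layered.

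A machine that lost a copy of scale $k$ ends with $t_{l_i}\le2^{k'+1}\le2^k/\delta^2$. Let $M$ be the set of the $\mu$ machines that held the same configuration. Each of them has $W_i\ge2^{k-2}$. The machines that lost a copy are the fastest in $M$, so their total contribution is at most
$$\gamma\sum_{i\in M}f\big(2^k/(\delta^2s_i)\big)\le\gamma(4/\delta^2)^\kappa\sum_{i\in M}f(W_i/s_i)=\varepsilon\sum_{i\in M}f(W_i/s_i).$$
All other machines satisfy $t_{l_i}\le(1+\varepsilon)^5W_i$. ∎

**Lemma 12** *There is a total order on the layered plans, independent of the speeds, such that the first layered plan of minimum cost can be found in time $2^{O(r^6/\delta)}|I|^{O(1)}$.*

**Proof.** Fix a template, and let $k_b=\min E_b$. The *state* at $E_b$ consists of:

- the values of $y$ in $E_b$;
- the total size of the copies in earlier bands;
- the value $X_l$ for the least $l$ with $t_l>2^{k_b}$.

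The number of states at $E_b$ is $(Q|V|+1)^{rN}\cdot O(n^2m/\delta^2)$. We have $|V|=O(\gamma^{-1}\log m)$. Also $(\log_2 m)^a\le a^{2a}+O(m)$ for $a\ge1$, as one sees by comparing $\log_2 m$ with $a^2$. So the number of states is $2^{O(r^5/\delta)}|I|^{O(1)}$.

Stage $b$ owns the variables $y$ of $F_b$, and the variables $X_l,\theta_{il}$ with $2^{k_b}<t_l\le2^{k_{b+1}}$. Here $k_0=-\infty$ and $k_{B+1}=\infty$. We claim that every constraint involves only one stage and the states at its two ends.

- A constraint in (P1) involves at most $r$ consecutive scales, hence at most two adjacent bands.
- In (P2) for $k\in F_b\cup E_{b+1}$, all items of the bands before $E_b$ have size at most $g_k$, so only their total matters. Scales above $k$ contribute nothing.
- Condition (P3) belongs to the last stage.
- The totals in two consecutive states are linked by one linear equation.
- A pattern of scale $k$ has $t_l\ge2^{k-3}$, and an available low pattern has $t_l\le2^{k+1}$. So the labels of stage $b$ occur only for patterns in $E_b\cup F_b\cup E_{b+1}$.

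The objective is a sum over the stages. For each pair of consecutive states we solve the program of the stage between them, which has $O(r^2N)$ integer variables. A shortest path through the states then gives the optimum. We break ties by template, then lexicographically by the sequence of states, and then lexicographically by $(y,X)$ within the stages, with the integer variables first. ∎

The algorithm applies Lemma 9 to the selected plan, and gives the set of size $w_i$ to the machine in position $i$. The partition depends on the plan alone.

## 5 Monotonicity proof

The next lemma follows the exchange argument of [10], applied to values instead of works.

**Lemma 13** *Suppose that two sorted vectors of rounded speeds differ only in position $i$, where $s_i<s'_i$. Then the works computed for this position satisfy $w_i\le w'_i$.*

**Proof.** Let $v_i$ and $v'_i$ be the values of position $i$ in the two selected plans. Both runs optimize over the same collection. Adding the two optimality inequalities gives
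$$G(v_i,s_i)-G(v_i,s'_i)\le G(v'_i,s_i)-G(v'_i,s'_i).$$
By (4), $v_i\le v'_i$. If $v_i<v'_i$, the claim follows from Lemma 9 and Observation 8. This holds even if the plans have different templates, since the thresholds are common to all of them.

If $v_i=v'_i$, both optimality inequalities are tight. Each plan is then optimal in both runs, so the fixed order selects the same plan twice, and $w_i=w'_i$. ∎

**Theorem 14** *Each of the following problems on uniformly related machines has a deterministic monotone $(1+\varepsilon)$-approximation algorithm with running time $2^{O(\varepsilon^{-1}\log^6(1/\varepsilon))}+|I|^{O(1)}$:*

1. *minimizing the makespan;*
2. *minimizing the $\ell_p$ norm of the loads, where the rational $p\ge1$ is part of the input;*
3. *minimizing $\sum_if(L_i)$ for a fixed well-behaved function $f$.*

**Proof.** For monotonicity, it suffices to raise the rounded speed of one machine from $s$ to $(1+\varepsilon)s$. Let $i$ be the first position with speed $s$ before the change. The sorted speed vector changes only in position $i$. The old position of the machine is at least $i$, and its new position is at most $i$. Since works are sorted, its old work is at most $w_i$ and its new work is at least $w'_i$. Lemma 13 gives $w_i\le w'_i$.

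For the ratio, note that if $w_i$ has label $l$, then $w_i\le t_l$ and $\alpha_l\le v_i$. For a norm, apply Theorem 10 to an optimal schedule with works $W_i$. By (5), the selected plan satisfies
$$\sum_i(w_i/s_i)^p\le\sum_iG(v_i,s_i)\le(1+\varepsilon)^{5p+2}\sum_i(W_i/s_i)^p .$$
Including the rounding of speeds and the change of $p$, the ratio is at most $(1+\varepsilon)^9$. This covers $p=\infty$. For a well-behaved function, Lemma 11 and (5) give the ratio $(1+\varepsilon)^\kappa((1+\varepsilon)^{5\kappa}+\varepsilon)=1+O(\varepsilon)$.

The running time is $2^{O(r^6/\delta)}|I|^{O(1)}$. The inequality $ab\le a^2+b^2$ puts it in the stated form. ∎

## 6 Computing the payments

Fix the bids of the other agents, and let $w(b)$ be the work of an agent who bids $b$. Archer and Tardos [2] showed that if $w$ is non-increasing and has a finite integral, then the payment
$$b\,w(b)+\int_b^\infty w(u)\,du$$
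makes truthful bidding dominant and gives truthful agents a non-negative profit. As in [1], rounded speeds make the integral easy to evaluate.

**Theorem 15** *The algorithms of Theorem 14 yield deterministic truthful mechanisms whose payments can be computed exactly within the same time bound.*

**Proof.** Apply Theorem 10 to the schedule that puts all jobs in position 1. The resulting plan has no copies, so it is also layered. By (5), the selected plan costs at most $G(\alpha_{l_1},s_1)$, where $t_{l_1}\le(1+\varepsilon)^5P$. A non-empty position $i$ contributes at least $G(\alpha_l,s_i)$ for some $l$ with $t_l\ge1$. For both forms of $G$, it follows that $1/s_i\le2P/s_1$.

Let $s^*$ be the largest rounded speed of the other agents. Then the agent gets no work if its rounded speed is below $s^*/(2P)$, and it gets all jobs if its rounded speed is above $2Ps^*$. There are $O(\varepsilon^{-1}\log 2P)$ rounded speeds in between. Running the algorithm once for each of them determines the step function $w$, and hence the payment. ∎

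## 7 A lower bound for maximizing the minimum load

The notation of this section is independent of the previous ones. We reduce from the following problem.

**Vector Selection.** We are given vectors $z_1,\ldots,z_q,b\in\mathbb Z_{\ge0}^d$ in unary, and an integer $1\le h\le q$. The question is whether some $h$ of the vectors $z_j$ have a sum that is at most $b$ in every coordinate.

**Lemma 16** *An instance of Vector Selection can be transformed, in time polynomial in its length, into a scheduling instance with the following property, where $A=16(18d+19)$. If the answer is yes, some schedule has cover at least $1$. If the answer is no, every schedule has cover at most $1-1/(9A)$.*

**Proof.** Put $b_{d+1}=q-h$ and $a^*=2d+2$. Each job has a *kind* $(t,a)$, which consists of a *level* $t\ge0$ and a *track* $a\in\{1,\ldots,d+1\}\cup\{a^*\}$. The jobs of track $a^*$ are called *links*. A job is either *light*, with size $6^t(A+9a)$, or *heavy*, with size $6^t(A+9a+1)$. All sizes at level $t$ lie in $[A6^t,\frac{17}{16}A6^t]$.

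Each machine has a level $t$ and a list of kinds. Its speed is the total size of light jobs of the listed kinds, plus a surplus.

| Machine | List | Surplus |
|---|---|---|
| relay of track $a\le d+1$ | $(t+1,a),\ (t,a)$ | $6^t$ |
| gate of track $a\le d$ | $(t+1,a^*),\ (t,a^*),\ (t,a)$ | $2\cdot6^t$ |
| head | $(t+1,a^*),\ (t,a^*),\ (t,d+1)$ | $6^t$ |

Every speed at level $t$ is at most $9A6^t$.

Give each vector $z_j$ its own block of $\|z_j\|_1+2$ consecutive levels, so that the blocks partition the levels $0,\ldots,T$. Each of the first $\|z_j\|_1$ levels of the block has one gate, and exactly $z_j(a)$ of these gates have track $a$. The next level has a head. In addition, for every $t<T$ and $a\le d+1$, there are $b_a$ relays of level $t$ and track $a$.

Create one job for every entry of every list. For $a\le d+1$ and $0\le t\le T$, exactly $b_a$ jobs of kind $(t,a)$ are heavy. Exactly one link at each level is heavy, except at the last level of a block, whose only link is light.

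*From a solution to a schedule.* Every machine will get jobs of its listed kinds, so we only have to place enough heavy jobs. In the block of a selected vector, the head and all gates take the heavy link of their own level. Each of these gates also requests a heavy job of its third kind. In any other block, each gate takes the heavy link of the next level, and the head requests a heavy job of its third kind.

Track $a\le d+1$ receives at most $b_a$ requests. Divide its heavy jobs and relays into $b_a$ groups, each with one heavy job per level and one relay per level below $T$. Each group serves at most one request. If that request is at level $t_0$, the relays below level $t_0$ take the heavy job of their own level, and the other relays take that of the next level. This leaves the heavy job of level $t_0$ for the request. A group without a request uses $t_0=0$. The remaining jobs fill the remaining list entries. Every machine gets at least its surplus, so the cover is at least $1$.

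*From a schedule to a solution.* Suppose that the cover exceeds $1-1/(9A)$. Then the work of each machine of level $t$ exceeds its speed minus $6^t$. We first show that every machine has jobs of exactly its listed kinds.

Give a job of level $t$ the *price* $3^t$. Consider a machine of level $t$ whose list has $\nu\in\{1,2\}$ entries of level $t$. Measure prices in units of $3^t$ and sizes in units of $A6^t$. The list has price $3+\nu$, and the work is at least $6+\nu$.

Suppose that the jobs of the machine have price at most $3+\nu\le5$. Then it has no job above level $t+1$, and at most one at level $t+1$. Without a job of level $t+1$, its work would be at most $5\cdot\frac{17}{16}<7$, so it has exactly one. A job below level $t$ has size at most $\frac{17}{32}$ times its price. So with fewer than $\nu$ jobs of level $t$, the work would be at most $\frac{17}{16}(6+\nu-\frac12)<6+\nu$. Hence the machine has exactly the listed levels, and its price is exactly $3+\nu$.

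No machine therefore has a lower price than its list. The total prices of the jobs and of the lists are equal, so every machine has exactly the listed levels. Its work is then a multiple of $6^t$, and is thus at least its speed.

Call the job of level $t+1$ on a machine its *upper* job, and the others its *lower* jobs. The *score* of a machine is six times the track of its upper job plus the tracks of its lower jobs. Heavy jobs add at most $8\cdot6^t$ to the work, while one unit of score is worth $9\cdot6^t$. So each machine has at least the score of its list.

For a gate or a head, the score of the list is $7a^*+a$ with $a\ge1$. All tracks other than $a^*$ are at most $a^*/2$, so its upper job and at least one lower job must be links. This uses up all links. Hence each gate or head has exactly two links, its third job has track at least $a$, and relays have no links. A relay of track $a$ has either two jobs of track $a$, or some job of a larger track.

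Now give each non-link job of track $a$ the weight $3^a$. Every machine has at least the weight of its list, with equality only if its tracks are as listed. The total weights are equal, so all machines have jobs of exactly their listed kinds.

Every relay needs a heavy job. Track $a\le d+1$ has $(T+1)b_a$ heavy jobs and $Tb_a$ relays, so the gates and heads hold at most $b_a$ of these jobs. In particular, at least $h$ heads have a light job of track $d+1$.

The upper link of such a head is light, so the head holds the heavy link of its own level. The gate one level below then has a light upper job. To reach its surplus, it needs both of its lower jobs to be heavy, and one of them is the heavy link of its own level. This argument repeats down the block. Thus the block of $z_j$ uses $z_j(a)$ heavy jobs of each track $a\le d$. The vectors belonging to these $h$ heads therefore sum to at most $b$. ∎

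**Theorem 17** *Maximizing the minimum load on uniformly related machines has no EPTAS unless FPT = W[1]. Under the ETH, there are constants $c_0,\varepsilon_0>0$ such that, for every fixed $\varepsilon\le\varepsilon_0$, no $(1+\varepsilon)$-approximation algorithm for this problem runs in time $O(|I|^{c_0/\varepsilon})$.*

**Proof.** By Lemma 16, a $(1+\varepsilon)$-approximation with $\varepsilon\le1/(9A)$ decides Vector Selection, and $A=\Theta(d)$.

Consider the question whether a subset of given vectors $u_1,\ldots,u_q\in\{0,\ldots,M\}^k$ sums exactly to a non-zero target $u\in\{0,\ldots,M\}^k$. It reduces to $q$ instances of Vector Selection with $d=2k$. For each $h$, take $z_j=(u_j,M\mathbf 1-u_j)$ and $b=(u,hM\mathbf 1-u)$. The resulting scheduling instances have length $(qkM)^{O(1)}$. We now use two standard encodings into this exact problem.

Multicolored Clique, parameterized by the number $\ell$ of colors, is W[1]-hard [17]. Number the vertices $1,\ldots,M$. Use one coordinate with target $1$ for each color and for each unordered pair of colors. Use one coordinate with target $M$ for each ordered pair of distinct colors. A vertex $v$ of color $i$ has entry $1$ at $i$, and entry $v$ at every $(i,j)$. An edge $vw$ with colors $i\ne j$ has entry $1$ at $\{i,j\}$, entry $M-v$ at $(i,j)$, and entry $M-w$ at $(j,i)$. The subsets that sum to the target correspond exactly to the multicolored cliques, and $k=O(\ell^2)$. So an EPTAS would imply FPT = W[1].

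By the ETH and the sparsification lemma [11], there is a constant $c_1>0$ such that 3-SAT with a total of $N$ variables and clauses cannot be solved in time $O(2^{c_1N})$. The textbook reduction to Subset Sum [18] produces $2N$ numbers and a target with $N$ decimal digits, such that no carries occur in any subset sum. Cutting the digits into $k$ blocks gives an instance of the exact problem with $M=10^{\lceil N/k\rceil}$.

For a small fixed $\varepsilon$, take the largest $k$ with $9A\le1/\varepsilon$, so that $k=\Theta(1/\varepsilon)$. An algorithm with running time $O(|I|^{c_0/\varepsilon})$ would decide the formula in time $2^{O(c_0N)}$ times a polynomial in $N$, with an absolute constant in the exponent. This is a contradiction for small $c_0$. ∎

The monotone scheme of [10] for the cover runs in time $|I|^{O(\varepsilon^{-1}\log(1/\varepsilon))}$. Under the ETH, the best exponent for this objective is therefore between $\Omega(1/\varepsilon)$ and $O(\varepsilon^{-1}\log(1/\varepsilon))$, with or without truthfulness. We leave this logarithmic gap open.

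## A Omitted proofs

### A.1 Proof of Lemma 4

Regard configurations as vectors of multiplicities, and call $\lceil\hat W(C)/g_k\rceil$ the *type* of $C$. The number of item kinds plus the number of types is at most $D=2r/\delta$. Consider the families that have the same sum as the given one and the same type at every index. Choose one that maximizes $\Phi=\sum_i\|C'_i\|_2^2$ and, subject to this, has the smallest number $N'$ of distinct members.

We use one observation twice. Let $h\ne0$ be a vector with entries in $\{-1,0,1\}$ and total size zero, which is non-zero only on kinds used by $C$. Then $C+h$ and $C-h$ are configurations of the same size as $C$, because neither has sand unless $C$ has. Their average squared norm exceeds $\|C\|_2^2$.

Suppose that a non-simple $C$ occurs twice. Its kinds have at least $4/\delta^2$ subsets, and the total size of such a subset takes at most $2/\delta^2+1$ values. The difference of two subsets of equal size is a vector $h$ as above. Replacing $C,C$ by $C+h,C-h$ increases $\Phi$, a contradiction.

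Next, for each set of distinct members, record its sum and its number of members of each type. There are at most $(2N'/\delta+1)^D$ records, which is less than $2^{N'}$ if $N'\ge4rD=N$. In that case two different sets have the same record. After removing their intersection, they are disjoint and non-empty. One copy of each member of either set can be replaced by the members of the other, preserving the types and the sum. The two replacements change $\Phi$ by opposite amounts, so neither changes it. Repeating one of them until a member disappears decreases $N'$, a contradiction. Hence $N'<N$.

Finally, choose one index for each distinct member. Let $E$ be the set of pairs $(i,c)$ such that $i$ is a chosen index and $C'_i$ uses kind $c$. For each subset of $E$, record the number of its pairs of each kind, and the total size of its pairs at each index. If two subsets had the same record, their difference could be added to or subtracted from the chosen configurations. This would preserve all sizes and the sum, and one of the two directions would increase $\Phi$. Therefore
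$$2^{|E|}\le(N+1)^D(2/\delta^2+1)^N,$$
and so $|E|\le2rD+(2r+2)N\le3rN$. ∎
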